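\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}

\begin{document}

\title{Networks with Maximum Display Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\cN$ be a rooted binary phylogenetic network with leaf set $X$ and $k$ reticulations. We characterise when $\cN$ displays the maximum possible number $2^k$ of trees, and show that this can be decided in $O(|X|^2)$ time with no restriction on $\cN$. Furthermore, we show that a reticulation-visible network on $X$ displays at most $44^{(|X|-1)/4}$ trees. This bound is sharp up to a constant factor for all $|X|$, and asymptotically exact for $|X|\equiv 1 \pmod 4$.
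\end{abstract}

\maketitle

\section{Introduction}

A phylogenetic network records an evolutionary history in which lineages merge as well as split, whereas a single gene typically follows one of the trees that the network displays. The number of displayed trees thus measures how many gene histories a network can explain. A network with $k$ reticulations can route a gene in $2^k$ ways, but different routes may give the same tree, and counting the distinct trees is \#P-complete~\cite{lin13}. In this paper, we settle two questions about when this number is large. We show how to recognise the networks that display $2^k$ trees, which was previously known only for restricted classes~\cite{cor14}. We also determine how many trees a reticulation-visible network can display, up to a constant factor; the exponential growth rate was left open in~\cite{pon26}. The rest of the introduction makes these statements precise.

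Throughout, $X$ is a non-empty finite set. If $|X|\ge 2$, a {\em phylogenetic network on $X$} is an acyclic digraph without parallel arcs in which one vertex $\rho$, the {\em root}, has in-degree zero and out-degree two, and every other vertex is
\begin{enumerate}[(i)]
\item a {\em leaf}, with in-degree one and out-degree zero;
\item a {\em tree vertex}, with in-degree one and out-degree two; or
\item a {\em reticulation}, with in-degree two and out-degree one.
\end{enumerate}
The set of leaves is $X$, and we count $\rho$ as a tree vertex. If $|X|=1$, the network is a single leaf. A network without reticulations is a {\em rooted binary phylogenetic $X$-tree}.

A {\em switching} $S$ of a network $\cN$ selects one of the two arcs into each reticulation. Deleting the unselected arcs leaves a spanning tree $\cN_S$. Removing from $\cN_S$ the vertices with no descendant in $X$, and then suppressing those of out-degree one, gives a rooted binary phylogenetic $X$-tree $\cT_S$. We say that $S$ {\em yields} $\cT_S$ and that $\cN$ {\em displays} $\cT_S$. The set of displayed trees is the {\em display set} $T(\cN)$. If two distinct switchings yield the same tree, then $\cN$ {\em displays a tree twice}. For a network with $k$ reticulations, this happens precisely when $|T(\cN)|<2^k$. The first problem we consider is the following.

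\medskip
\noindent {\sc Displayed Twice} \\
\noindent {\em Instance:} A phylogenetic network $\cN$ on $X$. \\
\noindent {\em Question:} Does $\cN$ display a tree twice?
\medskip

For normal networks the answer is always no~\cite{ier10, wil12}. Cordue, Linz, and Semple~\cite{cor14} gave a characterisation and a quadratic-time algorithm for networks in which every reticulation has a parent joined to a leaf by a reticulation-free path. These include the tree-child networks. To our knowledge, the complexity of the unrestricted problem has been open since then. Our first main result obtains the same running time for all networks.

\begin{theorem}
Let $\cN$ be a phylogenetic network on $X$. Then {\sc Displayed Twice} for $\cN$ can be decided in $O(|X|^2)$ time.
\label{decision}
\end{theorem}

A leaf $\ell$ {\em verifies} a vertex $v$ if $v$ lies on every directed path from $\rho$ to $\ell$, and $v$ is {\em visible} if some leaf verifies it. A network is {\em reticulation-visible} if all of its reticulations are visible. Bordewich and Semple~\cite{bor16} proved that such a network with $n$ leaves has at most $3n-3$ reticulations, and so it displays at most $8^{n-1}$ trees. For the subclass of tree-child networks, Murakami and Semple~\cite{mur26} established the sharp bound $2^{n-1}-1$. For reticulation-visible networks, Pons Viver~\cite{pon26} recently obtained the upper bound $18^{(n-1)/3}$, where $18^{1/3}\approx 2.6207$. That paper also finds the exact maximum when the number of reticulations is small or large, and in those ranges the maximum is $O(2^{7n/6})$, where $2^{7/6}\approx 2.2449$. Our second main result shows that the true growth rate is $44^{1/4}\approx 2.5755$.

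\begin{theorem}
Let $\cN$ be a reticulation-visible network on $X$ and let $n=|X|$. Then $\cN$ displays at most $44^{(n-1)/4}$ trees. Moreover, for every integer $m\ge 1$, there is a reticulation-visible network with $4m+1$ leaves that displays at least $44^m-(10m+1)4^m$ trees.
\label{sharp}
\end{theorem}

Replacing a leaf by a cherry does not alter the number of displayed trees, so the maximum is $\Theta(44^{n/4})$ over all $n$. We do not determine its exact value for each $n$.

Both proofs are built on the idea that Bordewich and Semple~\cite{bor16} used to solve {\sc Tree Containment} for reticulation-visible networks: a leaf that verifies a vertex lies below that vertex however the reticulations are resolved. There, such leaves confine the comparison of a network with a tree to the vicinity of a cherry. Here, they confine the comparison of two switchings to at most two tree-like pieces of the network, and they allow the choices made in each piece to be charged to the leaves. The pieces are the tree components of Gunawan, DasGupta, and Zhang~\cite{gun17}.

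The next section collects notation and the known results that we use. Section~\ref{algorithm} characterises the networks that display a tree twice and gives the resulting algorithm. Section~\ref{running} bounds its running time, which completes the proof of Theorem~\ref{decision}. Theorem~\ref{sharp} is proved in Section~\ref{bounds}.

\section{Preliminaries}
\label{prelim}

All paths in a network are directed. Each vertex counts as an ancestor and a descendant of itself, and two vertices are {\em non-comparable} if neither is an ancestor of the other. A switching $S$ {\em uses} an arc if that arc belongs to $\cN_S$. For a vertex $v$, let $C_S(v)$ be the set of elements of $X$ that are descendants of $v$ in $\cN_S$. The non-empty sets $C_S(v)$ are the {\em clusters} of $\cT_S$. Any two clusters of a tree are nested or disjoint. We frequently use the fact that if $\ell$ verifies $v$, then $\ell\in C_S(v)$ for every switching $S$.

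The next lemma is known (see, for example,~\cite{pon26}).

\begin{lemma}
A phylogenetic network that is not reticulation-visible displays a tree twice.
\label{invisible}
\end{lemma}

\begin{proof}
Let $r$ be a reticulation that is not visible, and let $R$ be the set of vertices reachable from $\rho$ by a path avoiding $r$. Then $X\subseteq R$. Choose a switching $S$ that enters each reticulation in $R$ from a parent in $R$. Then $C_S(r)=\emptyset$, so changing the choice at $r$ does not change $\cT_S$.
\end{proof}

A {\em tree component} of $\cN$ is a connected component of the graph obtained by deleting all reticulations. It is a rooted tree whose root is $\rho$ or the child of a reticulation. In a reticulation-visible network this root is visible, since a leaf that verifies a reticulation also verifies its child. Part~(i) of the next theorem is from~\cite{bor16}, and parts~(ii) and~(iii) are from~\cite{gun17}.

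\begin{theorem}
Let $\cN$ be a reticulation-visible network on $X$. Then
\begin{enumerate}[{\rm (i)}]
\item $\cN$ has at most $8|X|-7$ vertices;
\item no arc of $\cN$ joins two reticulations; and
\item every tree component contains a leaf of $\cN$ or both parents of some reticulation.
\end{enumerate}
\label{known}
\end{theorem}

A {\em terminal} is a leaf or a reticulation. Let $v$ be a tree vertex. We write $E(v)$ for the set of arcs $(u, t)$ such that $t$ is a terminal and there is a path from $v$ to $u$ consisting only of tree vertices. These paths and arcs form a rooted binary tree $\cM_v$ if we give each arc of $E(v)$ its own copy of its head. We identify the leaves of $\cM_v$ with the arcs in $E(v)$. Now let $e$ be an arc whose tail is a tree vertex. If its head $v$ is a tree vertex, set $E(e)=E(v)$ and $\cM_e=\cM_v$. Otherwise, set $E(e)=\{e\}$ and let $\cM_e$ be a single leaf. For a path $P$, let $E(P)$ be the union of the sets $E(v)$ over the tree vertices $v$ of $P$.

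A set of arcs {\em traps} a terminal $t$ if it contains every arc directed into $t$. The sets of terminals trapped by $E(v)$ and $E(e)$ are denoted by $I(v)$ and $I(e)$, respectively. By Theorem~\ref{known}(iii), if a tree vertex $c$ is the root of a tree component of a reticulation-visible network, then $I(c)\neq \emptyset$.

Lastly, suppose that $E(e)$ and $E(f)$ are disjoint, and let $A$ be a set of reticulations, each entered by one arc of $E(e)$ and one arc of $E(f)$. Restricting $\cM_e$ to the arcs that enter $A$, and naming each of these arcs by its head, gives a rooted binary phylogenetic $A$-tree $\cM_e|A$. If $\cM_e|A=\cM_f|A$, we say that $e$ and $f$ {\em agree on $A$}. By convention, they agree on the empty set.

\section{The Algorithm}
\label{algorithm}

The algorithm searches a reticulation-visible network for two configurations. In the first, two subtrees exchange places. In the second, one subtree moves without passing any other.

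\medskip
\noindent{\sc Swap.} A tree vertex $w$, with outgoing arcs $e$ and $e'$, is a {\em swap} if $I(w)$ is non-empty and is the disjoint union of two sets $A$ and $B$, one of which may be empty, such that $e$ and $e'$ agree on $A$ and agree on $B$.

\medskip
\noindent{\sc Slide.} Let $P$ be a path from a tree vertex $w$ to another tree vertex $w'$ that contains at most one reticulation. Let $e$ be the arc out of $w$ that is not on $P$, and let $f$ and $g$ be the arcs out of $w'$. The pair $(P, f)$ is a {\em slide} if there is a non-empty set $A$ such that
\begin{itemize}
\item[(S1)] $e$ and $f$ agree on $A$; and
\item[(S2)] every terminal trapped by $E(P)$ is on $P$, is in $A$, or is entered by an arc of $E(g)$.
\end{itemize}
Note that the sets $E(e)$, $E(f)$, and $E(g)$ are pairwise disjoint.

\medskip
For networks formed by merging the corresponding leaves of two trees on the same leaf set, these two coincidences appear in the proof of~\cite[Lemma~3.1]{pon26}. The next theorem shows that, in the form given above, they account for every reticulation-visible network that displays a tree twice.

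\begin{theorem}
Let $\cN$ be a phylogenetic network. Then $\cN$ displays no tree twice if and only if $\cN$ is reticulation-visible and has neither a swap nor a slide.
\label{characterisation}
\end{theorem}

Together with Theorem~\ref{known}(i), this establishes the correctness of the following algorithm.

\begin{algorithm}[H]
\caption{\textsc{RepeatDetection}$(\cN)$}
\begin{algorithmic}[1]
\Statex\textbf{Input:} A phylogenetic network $\cN$ on $X$.
\Statex\textbf{Output:} \textbf{Yes} if $\cN$ displays a tree twice, and \textbf{No} otherwise.
\If{$\cN$ has more than $8|X|-7$ vertices} return \textbf{Yes}.
\EndIf
\If{some reticulation is not visible} return \textbf{Yes}.
\EndIf
\If{$\cN$ has a swap} return \textbf{Yes}.
\EndIf
\If{$\cN$ has a slide} return \textbf{Yes}.
\EndIf
\State Return \textbf{No}.
\end{algorithmic}
\end{algorithm}

Theorem~\ref{characterisation} follows from Lemma~\ref{invisible} and the two lemmas in the rest of this section.

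\subsection{Constructing Two Switchings}

\begin{lemma}
If a reticulation-visible network $\cN$ has a swap or a slide, then $\cN$ displays a tree twice.
\label{sufficient}
\end{lemma}

\begin{proof}
For a swap $w$, let $P$ be the path consisting of $w$ alone. In both cases, let $J$ be the set of terminals that are trapped by $E(P)$ and are not on $P$. For a swap, $J=A\cup B$ and we may assume that $A\neq\emptyset$. For a slide, $A\subseteq J$ and we set $B=J-A$.

Define switchings $S$ and $S'$ as follows. Both use the arcs of $P$. A reticulation that is neither on $P$ nor in $J$ has an incoming arc outside $E(P)$, and both switchings use the same such arc. For a swap, $S$ enters $A$ through $E(e)$ and $B$ through $E(e')$, while $S'$ does the opposite. For a slide, $S$ enters $A$ through $E(e)$, $S'$ enters $A$ through $E(f)$, and both enter each member of $B$ by the same arc of $E(g)$. As $A\neq\emptyset$, we have $S\neq S'$.

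Let $Z$ consist of the vertices of $P$ and the vertices reached from a tree vertex of $P$ by a path of tree vertices. Then $Z$ spans the same subtree, rooted at $w$, in $\cN_S$ and $\cN_{S'}$. In each, the arcs leaving $Z$ are precisely the arcs into $J$, and the two spanning trees differ only in the tails of these arcs. It is therefore enough to check that they induce the same tree on $J$. If $B$ is empty, both induce $\cM_e|A$. Otherwise, both induce the tree obtained by joining under a new root $\cM_e|A$ and a tree on $B$ that is the same for $S$ and $S'$.
\end{proof}

\subsection{Locating a Swap or a Slide}

\begin{lemma}
If a reticulation-visible network $\cN$ displays a tree twice, then $\cN$ has a swap or a slide.
\label{necessary}
\end{lemma}

\begin{proof}
Let $S$ and $S'$ be distinct switchings that yield the same tree $\cT$, and let $D$ be the set of reticulations at which they differ. Among the tree components that contain a parent of a member of $D$, choose the one, $K$ say, whose root $c$ comes last in a fixed topological ordering of $\cN$. By this choice,
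\begin{itemize}
\item[($*$)] no reticulation that is a descendant of $c$ is a proper ancestor of a member of $D$.
\end{itemize}
Let $\Lambda$ and $\Lambda'$ be the sets of terminals that $S$ and $S'$, respectively, enter by an arc of $E(c)$. By ($*$), the subtree below each $t\in\Lambda\cup\Lambda'$ is the same in $\cN_S$ and $\cN_{S'}$. Denote its set of leaves in $X$ by $C(t)$. As $t$ is visible, $C(t)$ is non-empty.

The sets $C(t)$ are pairwise disjoint. Otherwise, some $t'\in\Lambda\cup\Lambda'$ is a proper descendant in $\cN_S$ of another member $t$. Then $S$ and $S'$ use the same arc into $t'$, so this arc has its tail in $K$. But the path in $\cN_S$ from $\rho$ to a vertex of $K$ contains only ancestors of $c$ and vertices of $K$, and so it avoids $t$; a contradiction.

Thus $C_S(c)$ and $C_{S'}(c)$ are the disjoint unions of the sets $C(t)$ over $\Lambda$ and $\Lambda'$, respectively. Both are clusters of $\cT$ and both contain a leaf that verifies $c$, so they are nested. Without loss of generality, $\Lambda\subseteq\Lambda'$.

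\medskip
\noindent{\em Case 1: $\Lambda=\Lambda'$.} Let $\cT^*$ be the tree on $\Lambda$ obtained from the subtree of $\cT$ on $C_S(c)$ by contracting each $C(t)$ to a leaf $t$. The arcs of $E(c)$ used by $S$ induce $\cT^*$ in $\cM_c$, as do those used by $S'$. For a cluster $Y$ of $\cT^*$, let $\varphi(Y)$ be the last common ancestor in $\cM_c$ of the arcs by which $S$ enters $Y$, and define $\varphi'(Y)$ likewise for $S'$. Call $Y$ {\em displaced} if $\varphi(Y)$ and $\varphi'(Y)$ are non-comparable in $\cM_c$. Some $t\in D$ has a parent in $K$. This $t$ is in $\Lambda$, and $\{t\}$ is displaced. We use the following observation twice.
\begin{itemize}
\item[($**$)] Let $A$ be displaced, and let $u$ be the last common ancestor of $\varphi(A)$ and $\varphi'(A)$. If every arc of $E(u)$ used by $S$ enters $A$, then $u$ is a swap.
\end{itemize}
Indeed, $I(u)=A$, and the two arcs out of $u$ agree on $A$.

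If $\Lambda$ is displaced, then ($**$) applies. So assume that it is not. Then $\cT^*$ has a cluster $Y$ that is not displaced, with child clusters $A$ and $B$, such that $A$ is displaced. Since $\Lambda=\Lambda'$, we may interchange $S$ and $S'$ if necessary so that $w=\varphi(Y)$ is an ancestor of $w'=\varphi'(Y)$. Let $e$ and $e'$ be the arcs out of $w$ towards $\varphi(A)$ and $\varphi(B)$, respectively. The arcs of $E(e)$ used by $S$ enter $A$, and those of $E(e')$ enter $B$. In particular, $I(w)\subseteq Y$.

If $\varphi'(A)$ lies in $\cM_e$, then ($**$) applies to $A$. Hence we may assume that $\varphi'(A)$ lies in $\cM_{e'}$. If $w'=w$, then $\varphi'(B)$ lies in $\cM_e$, so $e$ and $e'$ agree on each of $A$ and $B$, and $w$ is a swap. If $w'\neq w$, let $P$ be the path in $K$ from $w$ to $w'$, which begins with $e'$. Let $f$ and $g$ be the arcs out of $w'$ towards $\varphi'(A)$ and $\varphi'(B)$, respectively. Then $e$ and $f$ agree on $A$. Also, $E(P)=E(w)$ traps only members of $A\cup B$, and $S'$ enters each member of $B$ through $E(g)$. Thus $(P, f)$ is a slide.

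\medskip
\noindent{\em Case 2: $\Lambda\neq\Lambda'$.} Let $U=C_S(c)$. As $U\neq X$, the vertex $c$ is the child of a reticulation $q$. Let $W$ be the smallest cluster of $\cT$ that properly contains $U$. Then $W\subseteq C_{S'}(c)$. For each $t\in\Lambda'$, the cluster $C(t)$ does not contain $W$, and so it is contained in $W$ or is disjoint from $W$. Hence $W-U$ is the union of the sets $C(t)$ over a non-empty set $A\subseteq\Lambda'-\Lambda$. Note that $A\subseteq D$.

Let $w'$ be the vertex of $\cN_{S'}$ whose outgoing arcs, $f$ and $g$ say, lead to the clusters $W-U$ and $U$, respectively. Then $w'$ is in $K$, and $S'$ enters $A$ through $E(f)$ and $\Lambda$ through $E(g)$. Similarly, let $w$ be the vertex of $\cN_S$ whose outgoing arcs, $e$ and $e'$ say, lead to $W-U$ and $U$, respectively. It is a proper ancestor of $q$ in $\cN_S$.

We first show that $S$ enters each $t\in A$ through $E(e)$. The path in $\cN_S$ from $w$ to $t$ begins with $e$. Suppose that it has a reticulation $r$ as an internal vertex, and let $\ell$ be a leaf that verifies $r$. Then
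$$\ell\in C_S(r)\subseteq W-U\subseteq C_{S'}(c),$$
so $\cN$ has a path from $c$ to $\ell$. As $t\in D$, it follows by ($*$) that this path avoids $r$. The path in $\cN_S$ from $\rho$ to $c$ also avoids $r$, because $C_S(r)$ is disjoint from $U$. Joining the two paths contradicts the choice of $\ell$. Thus $S$ enters $A$ through $E(e)$. Since $S$ and $S'$ yield the same subtree on $W-U$, the arcs $e$ and $f$ agree on $A$.

Let $P_0$ be the path in $\cN_S$ from $w$ to $c$. A terminal that lies below $e'$ in $\cN_S$ is visible, so it has a descendant in $U=C_S(q)$. Hence it is on $P_0$ or is below $q$ in $\cN_S$. Suppose that $P_0$ contains a reticulation other than $q$. Let $c'$ be the child of the last such reticulation. Then $q$ is the only terminal that $S$ enters through $E(c')$. As $I(c')$ is non-empty, $I(c')=\{q\}$, and the last common ancestor in $\cM_{c'}$ of the two arcs into $q$ is a swap.

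So we may assume that $q$ is the only reticulation on $P_0$. Extend $P_0$ within $K$ to a path $P$ ending at $w'$. Then $E(P)=E(e)\cup E(e')\cup E(c)$. Let $t$ be a terminal trapped by $E(P)$, and consider the arc by which $S$ enters $t$. If it is in $E(e')$, then $t=q$ by the previous paragraph. If it is in $E(c)$, then $t\in\Lambda$, and so $t$ is entered by an arc of $E(g)$. If it is in $E(e)$, then $C_S(t)$ is a non-empty subset of $W-U$, and so it meets $C(t')$ for some $t'\in A$. Distinct terminals that $S$ enters through $E(e)$ are non-comparable in $\cN_S$, so $t=t'$. Hence (S2) holds, and $(P, f)$ is a slide.
\end{proof}

\section{Running Time}
\label{running}

Testing for a swap requires us to partition the leaf set of two trees $\cT_1$ and $\cT_2$ into two {\em agreement sets}, that is, sets $Z$ with $\cT_1|Z=\cT_2|Z$. Such partitions were studied for unrooted trees in~\cite{ard23} under the name of relaxed agreement forests. The next lemma adapts the standard recursion for maximum agreement subtrees~\cite{ste93}.

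\begin{lemma}
Let $\cT_1$ and $\cT_2$ be rooted binary phylogenetic $Y$-trees. Then it can be decided in $O(|Y|^2)$ time whether $Y$ is the disjoint union of two, possibly empty, agreement sets.
\label{partition}
\end{lemma}

\begin{proof}
For $Z\subseteq Y$, let $\lambda(Z)$ be the last common ancestor of $Z$ in $\cT_2$, with $\lambda(\emptyset)$ a special symbol. For a vertex $v$ of $\cT_1$ with cluster $Y_v$, let $\Sigma(v)$ be the set of pairs $(\lambda(A), \lambda(B))$ over all ordered partitions of $Y_v$ into two, possibly empty, agreement sets $A$ and $B$. We must decide whether this set is non-empty at the root of $\cT_1$.

Let $v$ have children $v_1$ and $v_2$, let $Z\subseteq Y_v$, and write $Z_i=Z\cap Y_{v_i}$. Then $Z$ is an agreement set if and only if $Z_1$ and $Z_2$ are agreement sets and, when both are non-empty, $\lambda(Z_1)$ and $\lambda(Z_2)$ are non-comparable. Furthermore, $\lambda(Z)$ is determined by $\lambda(Z_1)$ and $\lambda(Z_2)$. Hence $\Sigma(v)$ can be computed in $O(|\Sigma(v_1)||\Sigma(v_2)|)$ time, using one table of last common ancestors and one table for discarding duplicate pairs. Both tables can be set up once, in $O(|Y|^2)$ time.

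On subsets of $Y_v$, the map $\lambda$ takes at most $2|Y_v|$ values. If neither $\lambda(A)$ nor $\lambda(B)$ equals $\lambda(Y_v)$, then $A$ and $B$ are the two parts into which the children of $\lambda(Y_v)$ divide $Y_v$. Therefore $|\Sigma(v)|\le 4|Y_v|+2$. The lemma follows because the products $|Y_{v_1}||Y_{v_2}|$ sum to $\binom{|Y|}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decision}]
Let $n=|X|$. For Line~1 of {\sc RepeatDetection}, a search from $\rho$ either exhausts $\cN$ or finds $8n-6$ vertices in $O(n)$ steps. From then on, $\cN$ has size $O(n)$. Line~2 takes $O(n^2)$ steps, by deleting each reticulation in turn and checking whether every leaf is still reachable from $\rho$.

For Line~3, compute all of the sets $I(w)$ and $I(e)$ in $O(n^2)$ steps. A tree vertex $w$ with outgoing arcs $e$ and $e'$ can be a swap only if $I(w)\neq\emptyset$ and $I(e)=I(e')=\emptyset$. For each such $w$, apply Lemma~\ref{partition} to $\cM_e|I(w)$ and $\cM_{e'}|I(w)$. The sets $I(w)$ that arise are pairwise disjoint, since $w$ is the last common ancestor, within its tree component, of the two parents of each member. So Line~3 takes $O(n^2)$ steps.

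For Line~4, fix $f$, and hence $w'$ and $g$. Call an arc $e_0$ {\em linked} if some reticulation has one incoming arc in $E(e_0)$ and the other in $E(f)$. Suppose that $(P, f)$ is a slide. By (S1), $e$ is linked. By (S2), $A$ consists of all reticulations entered from both $E(e)$ and $E(f)$, since these are trapped by $E(P)$, are not on $P$, and have no incoming arc in $E(g)$. Similarly, no arc $e_0$ that leaves $P$ at an internal vertex is linked, as the corresponding reticulation would violate (S2). Thus, travelling backwards along $P$ from $w'$, the vertex $w$ is the first one after $w'$ at which a linked arc leaves $P$.

There are at most two maximal paths that end at $w'$ and contain at most one reticulation. Along each, the trees $\cM_{e_0}$ are disjoint. Hence there are at most two candidates for $(P, A)$, and they can be found in $O(n)$ steps. Checking (S2) takes $O(n)$ steps, and so does checking (S1), which asks whether two leaf-labelled trees are equal. As there are $O(n)$ choices for $f$, Line~4 takes $O(n^2)$ steps.
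\end{proof}

\section{Sharp Bounds}
\label{bounds}

This section contains the proof of Theorem~\ref{sharp}. Let $\gamma=44^{1/4}=2.5755\ldots$. Define functions $p$ and $q$ on the non-negative integers by
$$(p(0), p(1), p(2), \ldots)=(1, 1, 2, 2, 2, \ldots)$$
and
$$(q(0), q(1), q(2), \ldots)=\left(\tfrac12, \tfrac54, \tfrac85, \tfrac85, \tfrac85, \ldots\right).$$
The upper bound reduces to the following inequality for orientations.

\begin{lemma}
Let $G$ be a multigraph with $\kappa$ edges and no loops, and assign to each vertex $v$ a function $h_v\in\{p, q\}$. For an orientation $\omega$ of $G$, let $d^-_\omega(v)$ denote the in-degree of $v$. Then
$$\sum_{\omega}\prod_{v}h_v(d^-_\omega(v))\le\gamma^{\kappa}.$$
\label{orientations}
\end{lemma}

Equality holds for two vertices joined by four parallel edges, both assigned $p$, as
\begin{align}
\sum_{j=0}^4\binom4j p(j)p(4-j)=2+8+24+8+2=44.
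\label{dipole}
\end{align}
The proof starts with a diagonal holographic transformation~\cite{val08} and the Cauchy--Schwarz case of Finner's inequality~\cite{fin92}. These alone fall short at vertices of degree four, and we recover the loss by grouping each such vertex with some of its neighbours.

\begin{proof}[Proof of Lemma~\ref{orientations}]
Isolated vertices contribute a factor of at most one, so we may assume that there are none. Let $d(v)$ be the degree of $v$, and set
$$f_v(j)=h_v(j)\left(\tfrac34\right)^{j-d(v)/2}.$$
For a set $W$ of vertices, let $d(W)$ be the sum of their degrees, and let $\partial W$ be the set of edges with exactly one end in $W$. For an orientation $\omega$ of $\partial W$, let $F_W(\omega)$ be the sum of $\prod_{v\in W}f_v(d^-(v))$ over all ways to orient the edges with both ends in $W$. Define
$$\nu(W)=\gamma^{-d(W)}\sum_{\omega}F_W(\omega)^2.$$
If $\partial W$ is empty, then $F_W$ is a single number and the powers of $\frac34$ cancel. Thus the lemma asserts that $\nu(V(G))\le 1$.

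For a vertex $v$ of degree $d$, let
$$\alpha(v)=\nu(\{v\})=\gamma^{-d}\sum_{j=0}^d\binom dj f_v(j)^2.$$
For $1\le i\le d-1$, let $H_i$ be the matrix with rows indexed by $x\in\{0, 1\}^i$, columns indexed by $y\in\{0, 1\}^{d-i}$, and entries $f_v(|x|+|y|)$, where $|\cdot|$ counts the ones. If $d\ge 2$, let $\beta(v)$ be $\gamma^{-d}$ times the largest squared spectral norm of these matrices. The spectral norm is at most the Frobenius norm, so $\beta(v)\le\alpha(v)$.

If $U$ and $W$ are disjoint, then $F_{U\cup W}$ is the matrix product of $F_U$ and $F_W$, with the inner index running over the orientations of the edges between $U$ and $W$. The Frobenius norm of a product is at most the Frobenius norm of one factor times the spectral norm of the other. This gives two rules.
\begin{itemize}
\item[(R1)] If $U$ and $W$ are disjoint, then $\nu(U\cup W)\le\nu(U)\nu(W)$.
\item[(R2)] If $v\notin U$ has a neighbour in $U$ and a neighbour not in $U$, then $\nu(U\cup\{v\})\le\nu(U)\beta(v)$.
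\end{itemize}

\begin{table}[H]
\caption{Upper bounds on $\alpha(v)$, obtained by evaluating the defining sum and rounding up.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|} \hline
$d(v)$ & 1 & 2 & 3 & 4 & 5 & 6 \\ \hline
$h_v=p$ & 0.81 & 0.91 & 0.999 & 1.013 & 0.961 & 0.87 \\
$h_v=q$ & 0.59 & 0.76 & 0.81 & 0.77 & 0.70 & 0.61 \\ \hline
\end{tabular}
\end{center}
\label{alphas}
\end{table}

Call $v$ {\em heavy} if $h_v=p$ and $d(v)=4$, {\em medium} if $h_v=p$ and $d(v)=3$, and {\em light} otherwise. We claim the following.
\begin{enumerate}[(a)]
\item If $v$ is heavy, then $\alpha(v)\le 1.013$ and $\beta(v)\le 0.986$.
\item If $v$ is medium, then $\alpha(v)\le 1$ and $\beta(v)\le 0.971$.
\item If $v$ is light, then $\alpha(v)\le 0.971$. If $d(v)\ge 5$, then, in addition, $\alpha(v)\le 1.013^{-d(v)/4}$.
\end{enumerate}
For $d(v)\le 6$, the bounds on $\alpha(v)$ follow from Table~\ref{alphas}. For $d=d(v)\ge 7$, as $h_v\le 2$, we have $\alpha(v)\le 4(25/(12\gamma))^d<4(0.81)^d$. Hence $1.013^{d/4}\alpha(v)<4(0.814)^7<0.971$, and (c) follows.

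For the bounds on $\beta(v)$, note that $H_{d-i}$ is the transpose of $H_i$. For a medium vertex and a heavy vertex, respectively, $H_1H_1^{\mathsf T}$ is entrywise at most
$$\begin{pmatrix}8.04 & 8.03\\ 8.03 & 9.03\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}22.75 & 21.06\\ 21.06 & 21.80\end{pmatrix}.$$
The largest eigenvalues of these matrices are less than $16.581<0.971\gamma^3$ and $43.35<0.986\gamma^4$, respectively. It remains to consider $H_2$ for a heavy vertex, where $(f_v(0), \ldots, f_v(4))=(\frac{16}9, \frac43, 2, \frac32, \frac98)$. For $z=(0.93, 1, 1, 0.89)^{\mathsf T}$, we have
$$H_2z=(6.1,\ 6.575,\ 6.575,\ 5.86125)^{\mathsf T}\le 6.586z.$$
Since $H_2$ is symmetric and non-negative, its squared spectral norm is at most $6.586^2<0.986\gamma^4$. This proves the claim.

Now partition $V(G)$ into as many parts as possible so that each part has at least two vertices, one of which, its {\em centre}, is adjacent to all of the others. Such a partition exists because a minimal edge cover is a disjoint union of stars. By (R1), it suffices to show that $\nu(W)\le 1$ for each part $W$. If $|W|\ge 4$, then no two non-central vertices of $W$ are adjacent, as otherwise they could be split off as a new part. So there are two cases.

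First assume that $W=\{u, v, w\}$ consists of three mutually adjacent vertices. If one of them, $w$ say, has a neighbour outside $W$, then, by (R2),
$$\nu(W)\le\alpha(u)\beta(v)\beta(w)\le 1.013\cdot 0.986^2<1.$$
If one of them, $v$ say, is not heavy, then, by (R1) and (R2),
$$\nu(W)\le\alpha(u)\beta(v)\alpha(w)\le 1.013^2\cdot 0.971<1.$$
Otherwise, $W$ is a component of $G$ with three heavy vertices, so each pair is joined by two edges. Of its $64$ orientations, $10$, $48$, and $6$ have exactly three, two, and one vertices of in-degree at least two, respectively. Hence $F_W=80+192+12=284$ and $\nu(W)=284^2/44^3<1$.

Now assume that the non-central vertices of $W$ are pairwise non-adjacent, and let $c$ be the centre. Call a non-central vertex {\em pendant} if $c$ is its only neighbour. Start with $\{c\}$ and add the other vertices one at a time. By (R1) and (R2), $\nu(W)$ is at most $\alpha(c)$ times a factor $\alpha(v)$ for each pendant vertex $v$ and a factor of at most $0.986$ for each remaining non-central vertex. Only heavy pendant vertices give a factor exceeding one, and there are at most $d(c)/4$ of them. So, if $d(c)\ge 5$, then $\nu(W)\le 1$ by (c).

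Suppose that $d(c)\le 4$. If there is a heavy pendant vertex, then $W$ is a component consisting of two vertices and four parallel edges. Either $c$ is heavy and $\nu(W)=1$ by~(\ref{dipole}), or $c$ is light and $\nu(W)\le 0.971\cdot 1.013<1$. If there is no heavy pendant vertex, then every factor is at most one, and we are done unless $c$ is heavy. As $1.013\cdot 0.986<1$, we are also done unless every non-central vertex is medium and pendant. In this last case, $W=\{c, v\}$, three edges join $c$ to $v$, and the fourth edge at $c$ leaves $W$. Then $\nu(W)\le\alpha(v)\beta(c)<1$ by (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We begin with the upper bound. The counts (\ref{budget}) and (\ref{product}) below are those used in~\cite[Section~2]{pon26}, and we include their short derivations. Call a reticulation {\em inner} if its parents lie in the same tree component, and {\em cross} otherwise. Suppose that $\cN$ has $\iota$ inner and $\kappa$ cross reticulations, so that it has $\iota+\kappa+1$ tree components. For a tree component $K$, let $b_K$ be the number of leaves of $\cN$ in $K$ plus the number of inner reticulations whose parents are in $K$. By Theorem~\ref{known}(iii), $b_K\ge 1$. Since the numbers $b_K$ sum to $n+\iota$,
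\begin{align}
\kappa+\sum_K(b_K-1)=n-1.
\label{budget}
\end{align}

Let $G$ be the multigraph whose vertices are the tree components and in which each cross reticulation gives an edge joining the components of its parents. A switching orients each edge towards the component of the selected parent. If $K$ receives in-degree $j$, then the switching induces in $K$ a {\em local tree} whose leaves are the $b_K$ terminals counted above and these $j$ cross reticulations. No local tree is empty. Hence the tree yielded by the switching is obtained from the local tree of the root component by repeatedly replacing each reticulation with the local tree below it.

Once the orientation is fixed, the local tree of $K$ depends only on the choices at no more than $b_K$ inner reticulations. It therefore has at most $g_{b_K}(j)$ possible values, where $g_b(j)$ is the minimum of $2^b$ and the number of rooted binary phylogenetic trees on $b+j$ given leaves. Thus
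\begin{align}
|T(\cN)|\le\sum_\omega\prod_K g_{b_K}(d^-_\omega(K)).
\label{product}
\end{align}
Now $g_1=p$, while $g_2=(1, 3, 4, 4, \ldots)\le\gamma q$ and $g_3=(3, 8, 8, \ldots)\le\gamma^2q$. For $b\ge 4$, we have $g_b\le 2^b\le\gamma^{b-1}p$. By Lemma~\ref{orientations}, (\ref{budget}), and~(\ref{product}),
$$|T(\cN)|\le\gamma^{\kappa}\prod_K\gamma^{b_K-1}=\gamma^{n-1}=44^{(n-1)/4}.$$

For the lower bound, fix $m\ge 1$. For each $s\in\{1, \ldots, 2m\}$, take a path $u_{s,0}, u_{s,1}, \ldots, u_{s,4}$ and a reticulation $v_s$ with parents $u_{s,0}$ and $u_{s,4}$. The child of $v_s$ is $u_{s+1,0}$ if $s<2m$, and is a leaf $\ell$ if $s=2m$. For each $i\in\{1, \ldots, m\}$ and $j\in\{1, \ldots, 4\}$, add a reticulation with parents $u_{i,j}$ and $u_{m+i,j}$ whose child is a new leaf $x_{i,j}$. This is a phylogenetic network with root $u_{1,0}$ and $4m+1$ leaves. Each $v_s$ is verified by $\ell$, and every other reticulation is verified by its child, so the network is reticulation-visible.

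Given a switching, let $Y_s$ be the set of leaves $x_{i,j}$ whose parent is entered from the $s$th path. Thus $Y_i$ and $Y_{m+i}$ partition $\{x_{i,1}, \ldots, x_{i,4}\}$. Define the {\em state} of the switching to consist of the sets $Y_s$ together with the choice at $v_s$ for each $s$ with $|Y_s|\ge 2$. By~(\ref{dipole}), each index $i$ has $44$ possibilities. In $40$ of them both $Y_i$ and $Y_{m+i}$ are non-empty, and we then say that $i$ is {\em split}.

In the yielded tree, consider the subtrees that hang from the path from the root to $\ell$. They contain the sets $Y_1, Y_2, \ldots, Y_{2m}$ in this order. The leaves of $Y_s$ hang individually if $v_s$ is entered from $u_{s,4}$, and together as one subtree if $v_s$ is entered from $u_{s,0}$. Label each hanging subtree with the common first index $i$ of its leaves. The resulting sequence is the concatenation of two non-decreasing sequences, one for $s\le m$ and one for $s>m$. If at least two indices are split, then the sequence strictly decreases at the boundary between them, and nowhere else. In that case the tree determines this boundary, hence each $Y_s$, and hence the whole state. So distinct states with at least two split indices yield distinct trees. The number of such states is
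$$44^m-4^m-40m\cdot 4^{m-1}=44^m-(10m+1)4^m,$$
which completes the proof.
\end{proof}

\end{document}
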